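# Threshold Policies and an Index Formula for Scalar Kalman Filtering over Packet Dropping Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smart sensor sends either its quantized state estimate or its quantized innovation over a lossy link, and pays for both estimation error and energy. Nourian, Leong, Dey and Quevedo stated that a threshold policy is optimal for stable scalar systems with perfect acknowledgements. We prove threshold optimality for every scalar system, stable or unstable, whose average error can be kept finite. The result holds for discounted and average costs and for a wide class of distortion functions. The threshold is the unique root of an equation given by an explicit increasing index. It follows that the scalar Kalman filter bandit with packet drops is indexable under both criteria. The proof does not use submodularity, which fails in this model. For imperfect acknowledgements we give conditions under which a threshold on the conditional mean of the error variance is optimal for noiseless estimates, and nearly optimal for finely quantized ones. Examples show that monotone policies can be suboptimal for general beliefs and for vector systems.

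**Index Terms.** State estimation, packet drops, quantization, threshold policy, Whittle index, imperfect acknowledgements.

## I. Introduction

A wireless sensor with a limited energy supply must decide how much to spend on a packet that may never arrive. The effect of such losses on Kalman filtering has been studied widely since [2]. A natural rule is to send an expensive packet exactly when the receiver's error variance exceeds a threshold. This rule is optimal when a delivered packet resets the variance to a constant [3]. The question is harder when packets are noisy, because the variance after a delivery then depends on the variance before it.

Nourian, Leong, Dey and Quevedo [1] study a sensor that chooses between its quantized estimate and its quantized innovation. Their Theorem VI.1 asserts threshold optimality for stable scalar systems with equal quantization noises and perfect acknowledgements. They leave unstable systems for future work and locate the threshold by a local stochastic search. A related statement for raw measurements is [3, Theorem V.2]. Both arguments proceed by showing that the advantage of the expensive action increases with the variance. Example 6.1 shows that this is false in general. Dance and Silander [4, Fig. 1] observed the same failure in a model without losses.

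The strongest earlier theorem known to us is that of Dance and Silander [4]. It gives threshold optimality and Whittle indexability [7] for discounted costs, without packet drops and with multiplier $|a|\le1$. Its proof combines a verification theorem of Niño-Mora [5] with the combinatorics of mechanical words, which describe the deterministic variance trajectories. For the average cost, Niño-Mora [6] recently obtained a partial result and reduced indexability to several conjectures, again without drops. Unreliable acknowledgements are treated in [8] under a different information structure, in which decisions depend on measured values.

The contributions of this paper are as follows.

i) We prove threshold optimality in the model of [1] for all scalar systems with finite average error, including unstable ones. The two quantization noises may differ, and the distortion may be any increasing unbounded function that is convex in the precision.

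ii) We give a formula for the index that determines the threshold, for both discounted and average costs. The same proof covers the model of [4] and [6], with packet drops added.

iii) For imperfect acknowledgements, we obtain policies based on one scalar statistic, with explicit performance guarantees and a checkable condition for threshold structure.

iv) We show by examples that the threshold theorem does not extend to general beliefs or to vector systems.

The main new step is Lemma 4.2, which replaces the word combinatorics of [4] by a sign argument that tolerates random losses.

Section II gives the model and Section III defines the index. Sections IV and V treat perfect and imperfect acknowledgements. Section VI contains the examples. Proofs of the lemmas and theorems are in the Appendix.

## II. System Model

We write compositions without parentheses, so that $h_0g^nx=h_0(g^n(x))$, where $g^n$ is the $n$-th iterate of $g$.

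### A. Sensor and Communication Channels

A sensor observes a scalar Gauss–Markov process with multiplier $a\ne0$. Put $r=a^2$. The sensor's Kalman filter is in steady state, with prediction error variance $P_s$. Its filtered estimate satisfies $\hat\xi_k=a\hat\xi_{k-1}+\epsilon_k$, where the innovations $\epsilon_k$ are independent Gaussian variables of variance $W>0$.

In slot $k$ the sensor sends $\hat\xi_k$ if $\nu_k=1$, and $\epsilon_k$ if $\nu_k=0$. As in [1], quantization is modelled by independent Gaussian noise, here of variance $R_{\nu_k}$. We keep this noise model for unstable systems.

The arrival indicators $\gamma_k$ are i.i.d., with $\mathbb P(\gamma_k=0)=p<1$. Put $q=1-p$. The sensor then sees $\hat\gamma_k$, the output of a memoryless finite-alphabet channel with input $\gamma_k$. Acknowledgements are *perfect* if $\hat\gamma_k=\gamma_k$. A policy chooses $\nu_k$ from past acknowledgements and actions.

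### B. Error Variance at the Receiver

Let $x_k\ge W$ and $y_k$ be the receiver's error variances for $\hat\xi_k$ before and after slot $k$. Gaussian conditioning gives

$$x_{k+1}=g(y_k),\qquad y_k=\begin{cases}h_{\nu_k}(x_k),&\gamma_k=1,\\ x_k,&\gamma_k=0,\end{cases}\tag{1}$$

where

$$g(y)=ry+W,\qquad h_1(x)=\frac{R_1x}{x+R_1},\qquad h_0(x)=x-\kappa,\qquad \kappa=\frac{W^2}{W+R_0}.$$

The variance called $P^{1,1}_k$ in [1] equals $P_s+x_k-W$. We call this *Model I*. The value $R_0=\infty$ describes a sensor that stays silent when $\nu_k=0$.

In *Model II* the cheap packet is a noisier copy of the expensive one, so $h_0(x)=R_0x/(x+R_0)$. We then set $\kappa=0$. For $p=0$ this is the recursion of [4].

**(A1)** $0<R_1<\infty$. In Model I, $0<R_0\le\infty$ and $R_0\ge(1-r)R_1$. In Model II, $R_1<R_0<\infty$.

The inequality in Model I is void for $r\ge1$. For $r<1$ the estimate has variance $W/(1-r)$, so the inequality says that the estimate is quantized at least as finely as the innovation, relative to its variance. This is the standing convention $n_0\le n_1$ on bit rates in [1].

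### C. Cost Function

Slot $k$ costs $C(y_k)+c\nu_k$, with $c\ge0$. For $0<\beta<1$ we minimize the expected $\beta$-discounted sum. The value $\beta=1$ denotes the upper limit of the expected average cost. After an affine change, the cost in [1] is the case $C(y)=y$, $\beta=1$.

**(A2)** $C$ is continuously differentiable on $(0,\infty)$ and unbounded above, and $y^2C'(y)$ is positive and nondecreasing. The series $\sum_{j\ge0}p^jC(g^jy)$ and its termwise derivative converge for all $y>0$.

Monotonicity of $y^2C'(y)$ means that $C$ is convex in the precision $1/y$. Examples are $\log y$ and $y^m$ with $m>0$ and $pr^m<1$.

For $C(y)=y$, (A2) reduces to $pr<1$. This is the whole meaningful range: since $\mathbb Ey_{k+1}\ge p(r\mathbb Ey_k+W)$, every policy has infinite average cost when $pr\ge1$.

## III. Analysis of the System Model

In Sections III and IV we assume (A1), (A2) and perfect acknowledgements.

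### A. The Variance Maps

Let $x_\infty=W/(1-r)$ if $r<1$, and $x_\infty=\infty$ otherwise. Let $x_*$ be the least $x\ge W$ with $h_1x\le h_0x$. Thus $x_*=W$ whenever $R_0\ge R_1$. Put

$$I=[x_*,\infty),\qquad I_0=\{x\in I:x\le x_\infty\},\qquad \underline y=\min(h_0W,h_1W),\qquad \phi_{u,n}=h_ug^n .$$

**Lemma 3.1.** Let $u\in\{0,1\}$ and $n\ge1$.

(a) The map $g^nh_u$ sends $I$ into $I$ and $I_0$ into $I_0$.

(b) At each point of $I$ we have $h_1\le h_0$ and $h_1'/h_1^2\le h_0'/h_0^2$, and at least one inequality is strict.

(c) The function $M_{u,n}(y)=y^2\phi_{u,n}'(y)/\phi_{u,n}(y)^2$ is positive and strictly increasing for $y>0$. Moreover,
$$\frac{y\phi'_{u,n}(y)}{\phi_{u,n}(y)}\le\frac{ry}{ry+W-\kappa}<1 .$$

(d) For $x\in I_0$, $\;h_1g^nh_0x\le h_0g^nh_1x$.

*Proof:* See Appendix A.

### B. The Index

Put $\mu=c/q$. Since $\nu_k$ is chosen before $\gamma_k$, paying $c$ for each attempt is equivalent in expectation to paying $\mu$ for each delivery. The Bellman equation is

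$$\rho+U(y)=C(y)+\beta pU(gy)+\beta q\min_{u\in\{0,1\}}\{\mu u+U(h_ugy)\},\qquad y\ge\underline y,\tag{2}$$

with $\rho=0$ if $\beta<1$. The *advantage* of action 1 at variance $x$ is $U(h_0x)-U(h_1x)-\mu$.

We observe the system at deliveries. The gaps between them are i.i.d. copies $N_1,N_2,\dots$ of a variable $N$ with $\mathbb P(N=n)=qp^{n-1}$. Put

$$T_0=0,\qquad T_t=N_1+\dots+N_t,\qquad b=\mathbb E\beta^N,\qquad \bar C(y)=\sum_{j\ge0}(\beta p)^jC(g^jy).$$

The policy with threshold $\theta\in I$, started from $Y_0=y$, generates

$$X_t=g^{N_t}Y_{t-1},\qquad u_t=\mathbf 1\{X_t>\theta\},\qquad Y_t=h_{u_t}X_t .$$

Define

$$D^\theta(y)=\mathbb E\sum_{t\ge0}\beta^{T_t}\,\bar C'(Y_t)\prod_{j=1}^t\phi'_{u_j,N_j}(Y_{j-1}),\qquad 
\Lambda(\theta)=\int_{h_1\theta}^{h_0\theta}D^\theta(y)\,dy.\tag{3}$$

Thus $D^\theta$ is the derivative of the cost with the actions frozen. We add a subscript $\beta$ when needed.

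**Lemma 3.2.** Let $0<\beta\le1$ and $\theta\in I$.

(a) The series in (3) converges geometrically, uniformly in $\beta$ and locally uniformly in $(\theta,y)$. The function $\Lambda$ is continuous. As $\beta\uparrow1$, $D^\theta_\beta\uparrow D_1^\theta$ and $\Lambda_\beta\uparrow\Lambda_1$.

(b) There are a primitive $U^\theta$ of $D^\theta$ and a constant $\rho$, equal to zero if $\beta<1$, such that $U^\theta-\bar C$ is bounded and

$$\rho/q+U^\theta(y)=\bar C(y)+\mathbb E\,\beta^{N_1}\big[\Lambda(\theta)u_1+U^\theta(Y_1)\big].\tag{4}$$

As $\beta\uparrow1$, $(1-\beta)U^\theta_\beta(y)$ tends to the constant $\rho$ for $\beta=1$.

*Proof:* See Appendix B.

## IV. The Case of Perfect Acknowledgements

Equation (4) evaluates the threshold $\theta$ at the price $\mu=\Lambda(\theta)$. The corresponding advantage and its almost-everywhere derivative are

$$A^\theta(x)=\int_{h_1x}^{h_0x}D^\theta(y)\,dy-\Lambda(\theta),\qquad 
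\Psi^\theta(x)=h_0'(x)D^\theta(h_0x)-h_1'(x)D^\theta(h_1x).$$

By construction $A^\theta(\theta)=0$. We must show that $A^\theta(x)$ has the sign of $x-\theta$, although $A^\theta$ need not be monotone.

Fix the gaps, and start instead from $X_0=x$ and $Y_0=h_{u_0}x$. Let $K_t^u(x)=u_0+\dots+u_t$ when the first action is forced to be $u_0=u$. Write $K_t(x)$ when $u_0$ also follows the threshold rule. For $\beta<1$, put

$$G^\theta(y)=\mathbb E\sum_{t\ge1}\beta^{T_t}u_t\quad(Y_0=y),\qquad w^\theta(x)=1+G^\theta(h_1x)-G^\theta(h_0x).$$

The quantity $w^\theta$ is the marginal work of [5]. Its positivity is also an ingredient of [4].

**Lemma 4.1.** (a) For every sequence of gaps, $K_t$ is nondecreasing on $I$. (b) If $\beta<1$, then $1-b\le w^\theta(x)\le1$ for all $x,\theta\in I$.

*Proof:* See Appendix C.

**Lemma 4.2.** For $0<\beta\le1$ and $\theta\in I$, we have $\Psi^\theta(\theta)>0$. This remains true if the rule $X_t>\theta$ is replaced by $X_t\ge\theta$.

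*Proof:* See Appendix D.

The idea is that every jump of $y^2D^\theta(y)$ is a nonnegative multiple of $-\Psi^\theta(\theta)$, while the continuous part is increasing. If $\Psi^\theta(\theta)\le0$, the whole function is therefore increasing. By Lemma 3.1(b), this forces $\Psi^\theta(\theta)>0$.

**Theorem 4.1.** Assume (A1), (A2) and perfect acknowledgements, and let $0<\beta\le1$. Then $\Lambda$ is continuous and strictly increasing on $I$. For every $c\ge0$, equation (2) has a solution $U$ such that

$$\operatorname{sgn}\big(U(h_0x)-U(h_1x)-\mu\big)=\operatorname{sgn}\big(\Lambda(x)-\mu\big),\qquad x\in I.\tag{5}$$

From every initial variance, the policy

$$\nu_k=\begin{cases}1,& x_k\in I\text{ and }q\Lambda(x_k)>c,\\0,&\text{otherwise}\end{cases}$$

is optimal among all policies.

*Proof:* See Appendix E.

**Remark 4.1.** In the setting of [1], $\Lambda$ increases from $\Lambda(W)=0$ to infinity. The optimal threshold on $P^{1,1}$ is therefore $P_s-W+\Lambda^{-1}(c/q)$, which can be found by bisection.

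**Remark 4.2.** When $x_*=W$, the proof covers negative $c$ as well. Property (5) then says that the problem is indexable, with Whittle index $q\Lambda$. The cost conditions of [4] imply that $y^2C'(y)$ is nondecreasing. So, for unbounded costs with $C'>0$, Theorem 4.1 extends their theorem to $p>0$, to $r>1$ and to the average criterion.

For $p=0$ and $\beta=1$, it gives the average-cost indexability left open in [6], in the form (5). The index is the limit of the discounted indices. Our proof bypasses the specific metric conjectures of [6].

## V. The Case of Imperfect Acknowledgements

In this section we take Model I with $C(y)=y$, $\beta=1$, $p>0$ and $pr<1$. We drop (A1) and allow any $0\le R_0\le\infty$ and $0\le R_1<\infty$.

The exact information state is now the conditional law of $x_k$ [1]. To reduce it to one number, define the *linearized model* by replacing $h_1$ in (1) with the constant $v=h_1(W)$. This changes nothing when $R_1=0$.

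The variables $\omega_k=\mathbb P(\gamma_k=1\mid\hat\gamma_k)$ are i.i.d. with mean $q$. Let $m_k$ be the conditional mean of the linearized variance before slot $k$, given past acknowledgements. Then $m_{k+1}=F_{\nu_k}(m_k,\omega_k)$, where

$$F_0(m,\omega)=W+r(m-\omega\kappa),\qquad F_1(m,\omega)=W+r\big((1-\omega)m+\omega v\big).$$

For independent copies $\omega,\omega'$ of $\omega_k$, put

$$d=\omega\big(W-(1-r)v\big)-\omega'\kappa(1-r+r\omega),\qquad \chi=\mathbb E\big[(1-\omega)\mathbf 1\{d<0\}\big].$$

**(A3)** Either $\chi=0$, or $r<1$ and $r^2\chi<(1-r)(1-rp)$.

Condition (A3) holds for every feedback channel in each of the following cases:

- $r\ge1$, because then $1-r+r\omega\le\omega$ and $\kappa\le W$, so $d\ge0$;
- $R_0=\infty$, because then $\kappa=0$;
- $r(1+p)<1$, because $\chi\le p$.

**Theorem 5.1.** The linearized model has an optimal policy of the form $\nu_k=\nu^o(m_k)$, with the following properties.

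(a) In the true model, its cost is at most $1+R_1/W$ times the optimal cost. If $r\le1$, it also exceeds the optimal cost by at most $R_1^2/(W+R_1)$. In particular, it is exactly optimal when $R_1=0$.

(b) Under (A3), $\nu^o$ is a threshold rule in $m_k$.

*Proof:* See Appendix F.

**Remark 5.1.** The numerical example of [1] has $r=0.9025$, $W\approx0.249$ and $R_0=R_1=0.01$. Its feedback channel has erasure probability $0.4$ and error probability $0.1$. At $p=0.2$, $\omega$ takes the values $36/37$, $4/5$ and $4/13$ with probabilities $0.444$, $0.4$ and $0.156$.

Only the pair $(\omega,\omega')=(4/13,36/37)$ has $d<0$. Hence $r^2\chi\approx0.039$, while $(1-r)(1-rp)\approx0.080$, so (A3) holds. A threshold on $m_k$ is then within $3.9\times10^{-4}$ of the optimal cost.

## VI. Examples

**Example 6.1 (Submodularity fails).** Appendix D of [1] uses a composition rule that needs the inner function to be monotone in the same direction in both arguments. The Riccati map increases in the variance and decreases in the action, so the rule does not apply. The following coarse-quantization example shows that the conclusion drawn from it is also false.

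Take Model I with $p=0$, $r=0.9$, $R_1=1$, $R_0\in\{1,\infty\}$ and $C(y)=y$. Use an undiscounted horizon of three slots. Let $x_0=10W/9$ and let $W\to0$. Put $j=1$ if $R_0=1$, and $j=0$ otherwise.

Whatever the actions, $x_1=2W+O(W^2)$ and $x_2=2.8W+O(W^2)$. Action 1 in slot 1 lowers the total variance by $1.9(4-j)W^2+O(W^3)$, and this amount is strictly increasing in $x_1$. In slot 2 it lowers the total by $(7.84-j)W^2+O(W^3)$, which is larger.

Choose $c$ so that the indifference point in slot 1 lies strictly between $gh_1x_0$ and $gh_0x_0$. Near $x_0$, the best sequences starting with 0 and with 1 are then $011$ and $101$. Since $h_1'(x)=1-2x+O(x^2)$, the advantage in slot 0 has derivative

$$2x_0+2(r+r^2)(x_0-x_1)+O(W^2)=-\tfrac{184}{225}\,W+O(W^2)<0 .$$

**Example 6.2 (No monotonicity in the belief).** Take Model I with $r=1$, $C(y)=y$ and any $R_0,R_1>0$. We construct a discounted problem and two laws $\pi\le_{\rm st}\pi'$ of $x_0$ such that the optimal first action is 1 under $\pi$ and 0 under $\pi'$.

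First let $p=0$. Let $J(x)$ be the cost of a fixed action sequence from $x_0=x$. Then $0\le J'\le1/(1-\beta)$, and

$$J'(x)\le1+\frac{\beta\,h_1'(x+W-\kappa)}{1-\beta}\ \text{ for prefix }01,\qquad 
J'(x)\ge\frac{1-\beta^{n+1}}{1-\beta}\,h_1'(x)\ \text{ for prefix }10^n .$$

Since $h_1'$ is strictly decreasing, we can fix $\beta$, $n$ and an interval $[W,W']$ on which the second bound exceeds the first.

Choose $\theta>\max(x_*,R_1+nW)$ and $c=\Lambda(\theta)$. By Theorem 4.1, from $x_0=\theta$ the best sequences starting with 0 and with 1 have these two prefixes, with a strict margin.

Let $\Gamma(z,x)$ be the advantage of first action 1 under the law $(1-\varepsilon)\delta_z+\varepsilon\delta_x$. Choose $\eta$ small and then $\varepsilon$ small. The prefixes persist for $|z-\theta|\le\eta$ and $x\in[W,W']$, so $\Gamma$ is strictly decreasing in $x$ there. Also, $\Gamma(\theta-\eta,x)<0<\Gamma(\theta+\eta,x)$.

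Pick $z$ with $\Gamma(z,(W+W')/2)=0$. Then $\Gamma(z,W)>0>\Gamma(z,W')$, which gives the two laws. Since $x_k\le x_0+kW$, discounted costs converge as $p\to0$, uniformly over policies and feedback channels. The example therefore persists for small $p>0$ with any feedback channel. We do not claim that these laws are reachable from a known initial variance.

**Example 6.3 (Vector systems).** In the vector model of [1], take the system matrix $\mathbf A=e_1e_2^T\in\mathbb R^{2\times2}$, full-state measurements and positive diagonal noise covariances. Then $W$, $R_0$ and $R_1$ are diagonal. The next prior covariance is $W+Y_{22}e_1e_1^T$, where $Y$ is the current posterior covariance, and the error cost is $Y_{22}$.

Later costs do not depend on $Y_{22}$, so the myopic action is optimal. Write $R=R_1$. At prior covariance $X$, the gain from a delivered estimate over a delivered innovation is, up to an additive constant,

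$$\big[X(X+R)^{-1}X\big]_{22}=X_{22}-R_{22}+\frac{R_{22}^2}{X_{22}+R_{22}-X_{12}^2/(X_{11}+R_{11})}.$$

The gain is positive for large $X_{22}$, and it strictly decreases in $X_{11}$ when $X_{12}\ne0$. For a suitable $c$, increasing $X$ in the positive semidefinite order thus switches the optimal action from 1 to 0. A related last-stage example for raw measurements is [3, Example V.4].

## VII. Conclusions and Extensions

With perfect acknowledgements, threshold policies are optimal over the whole scalar range, and (3) determines the threshold. Examples 6.2 and 6.3 rule out the direct extensions to stochastically ordered beliefs and to vector systems.

Two questions about imperfect acknowledgements remain open. We do not know whether (A3) can be removed from Theorem 5.1(b). It can fail only when $1/(1+p)\le r<1$ and $R_0<\infty$. We also have not proved threshold structure for the suboptimal recursion of [1, Section V] when $R_1>0$. For $R_1=0$, that recursion coincides with the one for $m_k$.

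## Appendix

We use the standard Abelian inequality [9]: for every sequence $(a_k)$ bounded below,

$$\limsup_{\beta\uparrow1}(1-\beta)\sum_{k\ge0}\beta^ka_k\le\limsup_{T\to\infty}\frac1T\sum_{k<T}a_k.\tag{6}$$

### A. Proof of Lemma 3.1

Put $\kappa_0=\kappa$, $\kappa_1=0$ and $W_n=W(1+r+\dots+r^{n-1})$. In both models $h_u'(x)/h_u(x)^2=(x-\kappa_u)^{-2}$.

This gives (b), because $h_1-h_0$ changes sign at most once, and $h_1<h_0$ whenever $\kappa=0$. It also gives

$$M_{u,n}(y)=\frac{r^ny^2}{(r^ny+W_n-\kappa_u)^2}.$$

Part (c) follows, using $\phi_{u,n}(y)\le r^ny+W_n-\kappa_u$ and $W_n-\kappa_u\ge r^{n-1}(W-\kappa)>0$.

All maps are increasing, $h_ux\le x$, and $y\le gy\le x_\infty$ for $y\le x_\infty$. For (a), it therefore remains only to check the lower bound $x_*$.

*Model II.* Here $x_*=W$, so (a) is immediate. In the precision $z=1/y$, the map $h_u$ adds $1/R_u$. The map $g$ has slope $ry^2/g(y)^2$ in this coordinate, which is at most 1 for $y\le x_\infty$. Hence

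$$\frac1{g^nh_1x}-\frac1{g^nh_0x}\le\frac1{R_1}-\frac1{R_0},$$

which is (d).

*Model I.* Put $f(x)=h_0x-h_1x=x^2/(x+R_1)-\kappa$. This function is increasing and convex on $[0,\infty)$. Let $x_c$ be its zero, so that $x_*=\max(W,x_c)$.

If $r<1$, put $\tilde R=(1-r)R_1$. By (A1),

$$(1-r)h_1x_\infty=\frac{W\tilde R}{W+\tilde R}\le W-\kappa .$$

Consequently $f(x_\infty)\ge0$, so $x_c\le x_\infty$. For $0\le x\le x_\infty$ we also get

$$h_0g^nh_1x\ge rh_1x+W-\kappa\ge h_1x.\tag{7}$$

For $r\ge1$, (7) is immediate. Since $h_0x_c=h_1x_c$, taking $x=x_c$ in (7) gives $g^nh_ux_c\ge x_c$. This proves (a).

For (d), put $x'=g^nh_0x$. Direct calculation gives

$$h_0g^nh_1x-h_1g^nh_0x=f(x')-r^nf(x).$$

If $r\ge1$, then $x'-x_c\ge r^n(x-x_c)$, and convexity gives $f(x')\ge r^nf(x)$. If $r<1$ and $x'\ge x$, the same inequality follows from $f(x')\ge f(x)\ge0$. If $x'<x$, then $h_1x'\le h_1x\le h_0g^nh_1x$ by (7). ∎

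### B. Proof of Lemma 3.2

By (A2), each function

$$y^2C'(g^jy)=(y/g^jy)^2\,(g^jy)^2C'(g^jy)$$

is nondecreasing. Thus the series for $\bar C'$ converges locally uniformly, and $y^2\bar C'(y)$ is positive and nondecreasing.

For $t\ge1$ we have $\underline y\le Y_t\le\max(h_0\theta,R_1)$. By Lemma 3.1(c), for $\theta$ and $y$ in compact sets there is $\varrho<1$ such that

$$\prod_{j=1}^t\phi'_{u_j,N_j}(Y_{j-1})\le\frac{Y_t}{Y_0}\,\varrho^t.\tag{8}$$

The $t$-th term of (3) is therefore $O(\varrho^t)$, uniformly in the gaps and in $\beta$. Each term increases with $\beta$, which gives the limits in (a).

For fixed $\theta$, only countably many $y$ are carried onto $\theta$ by some finite sequence of gaps and actions. For every other $y$, dominated convergence gives $D^{\theta'}(y)\to D^\theta(y)$ as $\theta'\to\theta$. Hence $\Lambda$ is continuous.

Let $\tilde U(y)=\int_{\underline y}^yD^\theta$, and define

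$$B(x)=\Lambda(\theta)u+\tilde U(h_ux),\qquad u=\mathbf 1\{x>\theta\}.$$

The function $B$ is bounded. By the definition of $\Lambda$ it is continuous at $\theta$, so it is the integral of its derivative. By Fubini's theorem, $\bar C(y)+\mathbb E\beta^NB(g^Ny)$ is a primitive of

$$\bar C'(y)+\mathbb E\,\beta^{N_1}\phi'_{u_1,N_1}(y)D^\theta(Y_1)=D^\theta(y).$$

It therefore equals $\tilde U(y)+\sigma_\beta$ for some constant $\sigma_\beta$.

For $\beta=1$, take $U^\theta=\tilde U$ and $\rho=q\sigma_1$. For $\beta<1$, take $U^\theta=\tilde U+\sigma_\beta/(1-b)$. This proves (4) and the boundedness of $U^\theta-\bar C$.

Finally, $\sigma_\beta\to\sigma_1$ by bounded convergence, and $1-b=(1-\beta)/(1-\beta p)$. These give the last assertion. ∎

### C. Proof of Lemma 4.1

We first show that

$$K_t^0(x)\le K_t^1(x)\qquad\text{for }x\in I_0.\tag{9}$$

Suppose that $t$ is the first index at which (9) fails. At step $t$, the trajectory starting with 0 uses action 1 and the other uses action 0.

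The two action words $u_0\dots u_{t-1}$ contain equally many ones. Every prefix of the word starting with 1 contains at least as many ones as the corresponding prefix of the other word. It can therefore be obtained from the other word by successive replacements of $01$ with $10$.

By Lemma 3.1(a) and (d), no such replacement decreases $X_t$. So the trajectory starting with 1 also exceeds the threshold at step $t$, a contradiction.

We prove (a) by induction on $t$, for all gap sequences at once. The case $t=0$ is clear. By the induction hypothesis, each $K_t^u$ is nondecreasing. It remains to check that $K_t^0(\theta)\le K_t^1(\theta)$. This is (9) if $\theta\le x_\infty$. If $\theta>x_\infty$, then $K_t^0(\theta)=0$. The argument also applies to the rule $X_t\ge\theta$.

For (b), summation by parts gives

$$\sum_{t\ge0}\beta^{T_t}u_t=\sum_{t\ge0}(\beta^{T_t}-\beta^{T_{t+1}})(u_0+\dots+u_t).$$

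By (a), $G^\theta$ is nondecreasing on $[h_1x_*,\infty)$, so $w^\theta\le1$. Likewise,

$$\hat G(x)=u+G^\theta(h_ux),\qquad u=\mathbf 1\{x>\theta\},$$

is nondecreasing on $I$. There are three cases for the lower bound.

- If $x\in I_0$, then (9) gives $w^\theta(x)=\mathbb E\sum_t(\beta^{T_t}-\beta^{T_{t+1}})(K_t^1-K_t^0)\ge1-b$.
- If $x_\infty<x\le\theta$, action 1 is never used later, so $w^\theta(x)=1$.
- If $x>\max(x_\infty,\theta)$, then $g^nh_0x\le x$ for every $n$, so $G^\theta(h_0x)\le b\hat G(x)$. Hence $w^\theta(x)\ge(1-b)\hat G(x)\ge1-b$. ∎

### D. Proof of Lemma 4.2

The proof is the same for either tie rule. Write $\Psi=\Psi^\theta(\theta)$, and put $H(y)=y^2D^\theta(y)>0$ on $\mathcal Y=[h_1x_*,\infty)$. By Lemma 3.1, $g^n\mathcal Y\subset I$ and $\phi_{u,n}\mathcal Y\subset\mathcal Y$. Conditioning on the first gap in (3) gives

$$H(y)=y^2\bar C'(y)+\mathbb E\,\beta^{N_1}S_{u_1,N_1}(y),\qquad S_{u,n}(y)=M_{u,n}(y)H(\phi_{u,n}y).\tag{10}$$

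Assume that $\Psi\le0$. For an interval $J=[y,y']\subset\mathcal Y$, put $\delta(J)=(H(y)-H(y'))^+$.

Given a gap $n$, divide $J$ into labelled pieces as follows. If its endpoints prescribe the same action, $J$ is a single piece labelled by that action. Otherwise, cut $J$ at the point $y^*$ with $g^ny^*=\theta$, and label the left piece 0 and the right piece 1. Discard pieces consisting of one point.

At a cut,

$$S_{0,n}(y^*)-S_{1,n}(y^*)=r^n(y^*)^2\Psi\le0 .$$

The first term of (10) is nondecreasing, so

$$H(y)-H(y')\le\mathbb E\,\beta^N\sum_{\text{pieces }[e,e']}\big(S_{u,N}(e)-S_{u,N}(e')\big),\tag{11}$$

where $u$ is the label of the piece. Since $M_{u,n}$ is increasing and $H>0$, it follows that

$$\delta(J)\le\mathbb E\,\beta^N\sum_{\text{pieces }[e,e']}M_{u,N}(e)\,\delta\big(\phi_{u,N}[e,e']\big).\tag{12}$$

Iterate (12) $t$ times and fix the gaps. The resulting terms correspond to subintervals of $J$ with disjoint, nonempty interiors. The interior points of each subinterval follow one action word $u_1\dots u_t$, and different terms have different words.

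By Lemma 4.1(a), every partial sum of this word is nondecreasing in the starting point. There are therefore at most $1+t(t+1)/2$ terms.

Each factor $M$ in a term is evaluated at a left endpoint. It is at most the value of $M$ along the trajectory of any interior point of the corresponding subinterval. By (8), the product of these factors is at most

$$\prod_{j=1}^tM_{u_j,N_j}(Y_{j-1})=\frac{Y_0^2}{Y_t^2}\prod_{j=1}^t\phi'_{u_j,N_j}(Y_{j-1})\le\frac{y'}{\underline y}\,\varrho^t .$$

The final intervals lie in a fixed compact set on which $H$ is bounded. Hence $\delta(J)=O(t^2\varrho^t)$, and letting $t\to\infty$ gives $\delta(J)=0$.

Thus $H$ is nondecreasing. Since $M_{u,n}$ is strictly increasing, every summand in (11) is now negative, so $H$ is strictly increasing. Lemma 3.1(b) then gives

$$\Psi=\frac{h_0'(\theta)}{h_0(\theta)^2}H(h_0\theta)-\frac{h_1'(\theta)}{h_1(\theta)^2}H(h_1\theta)>0,$$

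contrary to the assumption. ∎

### E. Proof of Theorem 4.1

*Step 1: Behaviour near the threshold.* Fix $x\in I$. We claim that

$$\Psi^\theta(z)\to\Psi^x(x)\qquad\text{as }\theta\downarrow x\text{ with }x<z<\theta .$$

Fix the gaps and the first action. Compare the trajectory from $z$ under threshold $\theta$ with the trajectory from $x$ under threshold $x$. If their actions agree before step $t$, their states at step $t$ are $\Phi(z)$ and $\Phi(x)$ for the same composition $\Phi$.

If $\Phi(x)\ne x$, the next actions agree once $\theta$ is close enough to $x$. Suppose that $\Phi(x)=x$. Then $\Phi'(x)$ is a product of ratios $y\phi'(y)/\phi(y)$ around a cycle, so it is less than 1 by Lemma 3.1(c). Hence $x<\Phi(z)<z<\theta$ for $z$ near $x$, and both trajectories use action 0. Induction on $t$ and dominated convergence prove the claim.

Similarly, as $\theta\uparrow x$ with $\theta<z<x$, $\Psi^\theta(z)$ tends to the value of $\Psi^x(x)$ under the other tie rule.

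Both limits are positive by Lemma 4.2. Since $A^\theta(x)=\int_\theta^x\Psi^\theta(z)\,dz$, we conclude that $A^\theta(x)$ has the sign of $x-\theta$ for $\theta$ near $x$. Moreover,

$$A^\theta(x)=-(\theta-x)\big(\Psi^x(x)+o(1)\big)\qquad\text{as }\theta\downarrow x.\tag{13}$$

*Step 2: Changing the threshold.* This step is a direct version of the conservation-law identity in [5]. Let $\beta<1$, and let $s<s'$ lie in a compact subset of $I$.

Rewrite (4) for $U^{s'}$ using the actions of threshold $s$. Subtract (4) for $U^s$ and iterate. Since $U^{s'}-U^s$ is bounded, we obtain

$$U^{s'}-U^s=\big(\Lambda(s')-\Lambda(s)\big)G^s+E,\qquad 
E(y)=\mathbb E\sum_{t\ge1}\beta^{T_t}\mathbf 1\{s<X_t\le s'\}A^{s'}(X_t).$$

Here the trajectory starts from $Y_0=y$ and follows threshold $s$. Therefore

$$A^{s'}(x)-A^s(x)=-\big(\Lambda(s')-\Lambda(s)\big)w^s(x)+E(h_0x)-E(h_1x).\tag{14}$$

On $[s,s']$ we have $|A^{s'}|=O(s'-s)$. Thus $E=O(s'-s)$ uniformly. For fixed $s$ and $y$, dominated convergence also gives $E(y)=o(s'-s)$ as $s'\downarrow s$.

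Take $x=s$ in (14). Since $w^s(s)\ge1-b$, the function $\Lambda$ is locally Lipschitz. By (13) and Lemma 4.1(b), its right derivative is

$$\Lambda'_+(s)=\frac{\Psi^s(s)}{w^s(s)}\ge\Psi^s(s)>0 .$$

For general $x\in I$, (14) now shows that $s\mapsto A^s(x)$ is locally Lipschitz, with right derivative $-\Lambda'_+(s)w^s(x)<0$.

*Step 3: Signs.* For $\beta<1$, we have shown that $\theta\mapsto A^\theta(x)$ is nonincreasing and that

$$\Lambda(\theta')-\Lambda(\theta)\ge\int_\theta^{\theta'}\Psi^s(s)\,ds\qquad(\theta<\theta').$$

Both statements pass to $\beta=1$ by Lemma 3.2(a). Lemma 4.2 then shows that $\Lambda$ is strictly increasing for all $\beta\le1$.

Combining monotonicity in $\theta$ with Step 1 gives

$$\operatorname{sgn}A^\theta(x)=\operatorname{sgn}(x-\theta),\qquad x,\theta\in I.$$

For $W\le x<x_*$ we have $A^\theta(x)<0$, because $h_0x<h_1x$, $D^\theta>0$ and $\Lambda\ge0$.

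So at the price $\mu=\Lambda(\theta)$, the action $u_1$ minimizes the bracket in (4). Subtracting $\beta p$ times (4) at $gy$ from (4) at $y$ gives (2). This also proves (5) at that price.

*Step 4: Optimality.* Let $\beta<1$ and $\mu=\Lambda(\theta)$. Along any policy, iterate the Bellman inequality over deliveries. If the policy has finite cost, then $\mathbb E\beta^{T_t}\bar C(Y_t)\to0$, since these are the terms of a convergent series. As $U^\theta-\bar C$ is bounded, the remainder $\mathbb E\beta^{T_t}U^\theta(Y_t)$ tends to zero. The policy therefore costs at least $U^\theta$, and equality holds for the threshold policy.

Now let $\beta=1$ and $\mu=\Lambda_1(\theta)$. Since $U^\theta$ is bounded below, summing (2) shows that the threshold policy has average cost at most $\rho$.

For any other policy and any $\beta<1$, the discounted cost at this price is at least the optimal discounted cost at the lower price $\Lambda_\beta(\theta)$. Lemma 3.2(b) and (6) show that its average cost is at least $\rho$.

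*Step 5: Prices outside the range of $\Lambda$.* Suppose that $\mu<\Lambda(x_*)$. Then $\Lambda(x_*)>0$, so $x_*=W$. At the price $\Lambda(W)$, always using action 1 attains the minimum in (2), and is optimal by the argument of Step 4.

Lowering the price reduces the cost of this policy at least as much as that of any other. It changes $U$ or $\rho$ only by a constant, and raises the advantage by the price difference. The theorem follows in this case.

In Model I, $\Lambda(\theta)\ge C(h_0\theta)-C(h_1\theta)\to\infty$, so no prices remain.

In Model II, $h_0<R_0$, so the bounds in Appendix B are uniform in $\theta$. We may let $\theta\to\infty$ in (3) and (4), and Step 4 applies to the limit. At the finite price $\Lambda(\infty)$, always using action 0 is optimal, and $A^\infty(x)\le A^{x+1}(x)<0$. Raising the price leaves the cost of this policy unchanged and lowers the advantage. ∎

### F. Proof of Theorem 5.1

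Given past acknowledgements, $(\gamma_k,\hat\gamma_k)$ is independent of the current variance. The linearized problem is therefore a Markov decision problem with state $m_k\ge W$ and stage costs

$$\ell_0(m)=m-q\kappa,\qquad \ell_1(m)=pm+qv+c .$$

*Discounted problem.* Put $\mathcal P_uV(m)=\mathbb EV(F_u(m,\omega))$. For $\beta<1$, define

$$V_0=0,\qquad Q_{n,u}=\ell_u+\beta\mathcal P_uV_n,\qquad V_{n+1}=\min_uQ_{n,u},\qquad A_n=Q_{n,0}-Q_{n,1}.$$

Each $V_n$ is piecewise linear, concave and nondecreasing. If $r<1$, any two of its slopes differ by at most

$$\sum_{k\ge0}r^k(1-p^{k+1})=\frac{q}{(1-r)(1-rp)}.\tag{15}$$

We use the familiar device of interchanging two consecutive actions. Write $A_n^\pm=\max(\pm A_n,0)$. Since $V_{n+1}=Q_{n,0}-A_n^+=Q_{n,1}-A_n^-$,

$$A_{n+1}=\big[\ell_0-\ell_1+\beta\mathcal P_0\ell_1-\beta\mathcal P_1\ell_0\big]+\beta^2(\mathcal P_0\mathcal P_1-\mathcal P_1\mathcal P_0)V_n-\beta\mathcal P_0A_n^-+\beta\mathcal P_1A_n^+ .$$

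The bracket has slope $q$. The last two terms are nondecreasing whenever $A_n$ is.

For the middle term, put $L=F_1(F_0(m,\omega'),\omega)$. Direct calculation gives $F_0(F_1(m,\omega),\omega')=L+rd$. The slope of this term is therefore

$$\beta^2r^2\,\mathbb E\big[(1-\omega)\big(V_n'(L)-V_n'(L+rd)\big)\big].$$

By concavity, the integrand is nonnegative when $d\ge0$. When $d<0$, we bound it using (15).

Under (A3), induction from $A_0=\ell_0-\ell_1$ shows that every $A_n$ has slope at least a positive constant independent of $n$ and $\beta$. The same holds for the advantage associated with the discounted value function $V^\beta=\lim_nV_n$.

*Average cost.* Always using action 1 keeps $\mathbb Em_k$ bounded, because $pr<1$. Thus $(1-\beta)V^\beta(W)$ is bounded in $\beta$.

Put $Z^\beta=V^\beta-V^\beta(W)\ge0$. The Bellman equation at $W$ gives, for a minimizing action $u$,

$$\beta\,\mathbb EZ^\beta(F_u(W,\omega))\le(1-\beta)V^\beta(W).$$

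For either action, $F_u(W,\omega)\ge W+r(1-\omega)W$. Also, $1-\omega\ge p$ with positive probability. Hence $Z^\beta(W+rpW)$ stays bounded as $\beta\uparrow1$. By concavity and monotonicity, $Z^\beta$ stays bounded at every point.

By Helly's selection theorem, along a subsequence $Z^\beta\to Z$ pointwise and $(1-\beta)V^\beta(W)\to\rho$. Since $\omega$ takes finitely many values,

$$\rho+Z=\min_u(\ell_u+\mathcal P_uZ).$$

A minimizing rule $\nu^o$ has average cost at most $\rho$, because $Z\ge0$. By (6), no policy does better. Under (A3) the limiting advantage is strictly increasing, which proves (b).

*Comparison with the true model.* Run both models with the same initial variance, actions and losses. Let $\tilde y_k$ be the linearized posterior variance.

After a delivered estimate, $\tilde y_k=v\le y_k\le R_1=(1+R_1/W)v$. In every other slot, both models apply the same map, either $y\mapsto ry+W$ or $y\mapsto ry+W-\kappa$. These maps have nonnegative coefficients, so for all $k$,

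$$\tilde y_k\le y_k\le(1+R_1/W)\tilde y_k .$$

If $r\le1$, we also have $y_k-\tilde y_k\le R_1-v=R_1^2/(W+R_1)$. The two models have the same admissible policies and the same energy costs, so (a) follows. ∎
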